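\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}

\title{Controlling the heat equation with bounded potentials\\ without knowing their future}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the heat equation with a bounded time-dependent potential can be controlled from an equidistributed set by controls that do not use the future of the potential. Suppose that the past determines the potential during the next $h$ units of time up to an error $e^{-F(h)}$. Then stabilization is always possible if and only if $\int_0^1\sqrt{F(h)/h}\dd h=\infty$, and the threshold for null controllability is $F(h)\asymp 1/(h\log^2h)$. For potentials of Gevrey order $s$ in time, both properties hold for all bounds on the potential exactly when $s\leq2$. If the potential is known only up to an error $\varepsilon$, the best decay rate is of order $\log^2\varepsilon$. The impossibility statements cover every feedback law, including nonlinear laws with memory and unbounded gain.
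\end{abstract}

\section{Introduction and main results}

Fix an integer $N\geq1$. This paper is about the control system
\begin{equation}\label{eq}
\begin{cases}
\partial_ty-\Delta y+ay=\chi_\omega u&\text{in }\R^N\times(0,\infty),\\
y(0)=y_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $y_0\in L^2(\R^N)$, $u\in L^2_{\rm loc}([0,\infty);L^2(\R^N))$, and the potential $a\in L^\infty(\R^N\times(0,\infty))$ is real. It has a unique solution in $C([0,\infty);L^2(\R^N))$.

We write $B_\varrho(x)$ for closed balls, $B_\varrho=B_\varrho(0)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^N)$. The letters $C,c$ denote positive constants which depend only on $N$ unless otherwise stated. The measurable set $\omega$ is equidistributed: there are $0<r_1<r_2$ and a sequence of points $x_i$ with
\[
\bigcup_iB_{r_1}(x_i)\subset\omega,\qquad \bigcup_iB_{r_2}(x_i)=\R^N .
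\]
We also assume that $\omega$ is disjoint from a connected open set $U$. After a translation, $B_{5r}\subset U$ for some $r\in(0,1]$.

Duan, Wang and Zhang \cite{DWZ} proved that every $y_0$ can be driven to zero in any time $T$, at a cost that depends on $a$ only through $\|a\|_\infty$. Their control comes from the adjoint equation, so its value at time $t$ depends on $a$ after time $t$. A feedback law has no such information. We ask when one can do without it.

A \emph{family} is a bounded set $\A$ of potentials. Two potentials \emph{agree before $t$} if they coincide a.e.\ in $\R^N\times(0,t)$. Given $y_0$, a \emph{causal strategy} is any map $a\mapsto u[a]$ on $\A$ such that $u[a]=u[a']$ on $(0,t)$ whenever $a$ and $a'$ agree before $t$. This is the non-anticipating strategy of differential games \cite{EK}; no continuity, measurability or bound is required of it. Every well-posed feedback law that uses the present and past of $y$ and $a$ defines one.

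Let $y[a]$ be the solution with potential $a$ and control $u[a]$. We say that $\A$ is
\begin{itemize}
\item \emph{causally stabilizable at the rate $\Lambda\geq0$} if every $y_0$ has a causal strategy with $\sup_te^{\Lambda t}\|y[a](t)\|<\infty$ for each $a\in\A$;
\item \emph{causally null controllable at time $T$} if every $y_0$ has a causal strategy with $y[a](T)=0$ for each $a\in\A$.
\end{itemize}
Let $F:(0,1]\to[1,\infty)$ be nonincreasing. We call $\A$ \emph{$F$-predictable} if there is $h_0\in(0,1]$ such that, for all $t>0$, $h\in(0,h_0]$ and $a,a'\in\A$ that agree before $t$,
\[
|a-a'|\leq e^{-F(h)}\quad\text{a.e. in }\R^N\times(t,t+h).
\]
Our main result is the following criterion.

\begin{theorem}\label{T1}
If
\begin{equation}\label{crit}
\int_0^1\sqrt{\frac{F(h)}h}\dd h=\infty,
\end{equation}
then every $F$-predictable family is causally stabilizable at every rate.

If \eqref{crit} fails, there is an $F$-predictable family $\A$ of smooth potentials which is not causally stabilizable at any rate. More precisely, for every $y_0$ that is nonzero in $L^2(U)$ and every causal strategy, there is $a\in\A$ with $\sup_t\|y[a](t)\|_{L^2(U)}=\infty$.
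\end{theorem}

Null controllability has a different threshold.

\begin{theorem}\label{T2}
There are constants $\lambda_1=cr^2$ and $\lambda_2=Cr_2^2$ with the following properties.
\begin{description}
\item[(i)] If $\liminf_{h\to0}F(h)\,h\log^2h>\lambda_2$, every $F$-predictable family is causally null controllable at every time.
\item[(ii)] If $\limsup_{h\to0}F(h)\,h\log^2h<\lambda_1$, then for every $a_0\in L^\infty$ there is an $F$-predictable family, consisting of arbitrarily small smooth perturbations of $a_0$, which is not causally null controllable at any time.
\end{description}
\end{theorem}

For $s\geq1$ and $M,R>0$, let $\mathcal G_s(M,R)$ be the family of all potentials with $\|\partial_t^ja\|_\infty\leq MR^jj!^s$ for every $j\geq0$. No regularity in $x$ is assumed.

\begin{theorem}\label{T3}
The family $\mathcal G_s(M,R)$ is causally null controllable at time $T>0$ if and only if $s\leq2$. If $s>2$ and $M$ is large in terms of $N,r,s,R$, it is not causally stabilizable at any rate.
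\end{theorem}

The last theorem quantifies the effect of a small uncertainty.

\begin{theorem}\label{T4}
Let $a_0\in L^\infty$, and let $\Lambda^*(\varepsilon)$ be the supremum of the rates at which the family $\{a:\|a-a_0\|_\infty\leq\varepsilon\}$ is causally stabilizable. For all small $\varepsilon>0$,
\[
c\log^2\varepsilon\leq\Lambda^*(\varepsilon)\leq C\log^2\varepsilon ,
\]
where $c$ and $C$ depend only on $N,r,r_1,r_2$ and $\|a_0\|_\infty$.
\end{theorem}

Some comments on these statements are in order.

\begin{remark}
In the positive statements the control is a linear feedback, updated at discrete times, and the bounds on $y$ and $u$ are uniform over the family. The choice $F(h)=\lambda/(h\log^2h)$ near $0$, with $\lambda<\lambda_1$, satisfies \eqref{crit}. So causal stabilization at every rate does not imply causal null controllability.
\end{remark}

\begin{remark}\label{local}
The proofs of the negative statements use the equation only in $U$. They therefore apply in any domain, with any boundary conditions, and with any interior or boundary controls acting outside $U$. By scaling, the family $\{\|a\|_\infty\leq M\}$ cannot be causally stabilized once the uncontrolled region contains a ball of radius $C/\sqrt M$. In Theorem \ref{T3}, the potentials that defeat the controller can also be taken Gevrey of any order $\varsigma>1$ in $x$.
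\end{remark}

\begin{remark}
Theorems \ref{T1} and \ref{T2} concern all families with a given predictability. A special family can be controllable for other reasons: potentials independent of $x$ are removed by the causal factor $\exp(\int_0^ta)$. We do not determine the exact constant in Theorem \ref{T2}.
\end{remark}

When the potential is known in advance, null controllability is well understood. For bounded domains it goes back to \cite{FI,LR}, and measurable control sets with bounded space--time potentials were recently treated in \cite{WZ,Zhu}. In $\R^N$, see \cite{EV,WWZZ} for the case $a=0$ and \cite{DWZ} for bounded potentials. For autonomous equations there are also feedback laws that give rapid and finite time stabilization \cite{CN,Xiang}.

For time-dependent coefficients, each of the known feedback constructions has a price. Riccati and receding horizon laws \cite{AK,BRS} use future values of the coefficients. The explicit laws of \cite{KR} do not, but their actuators must be spread more finely as the coefficients grow. In one space dimension, backstepping uses only the time derivatives of the coefficients at the present instant, but it requires analyticity, or Gevrey regularity of order at most two, in time \cite{Colton,MK,SK}. Its kernel equation can be unsolvable for smooth coefficients \cite{Kannai}. To our knowledge, it was not known whether these restrictions come from the methods or from the problem. Theorem \ref{T3} and Remark \ref{local} show that they come from the problem. Theorem \ref{T3} also reaches the Gevrey order two in every dimension, without any smallness condition.

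Limits on what feedback can achieve under uncertainty are classical in finite dimensions \cite{AKG,XG}. The closest results for parabolic equations concern It\^o noise and one adapted control. L\"u and Wang \cite{LW} proved null controllability on the torus for spatially analytic noise coefficients, and Huang and Liu \cite{HL} gave a counterexample with a smooth coefficient on an interval. In our setting there is no noise, each single equation is null controllable, and the deciding property is regularity in time.

The integral in \eqref{crit} has a simple meaning. In time $h$, a control acts across a distance $\ell$ with strength about $e^{-\ell^2/4h}$. A forecast of accuracy $e^{-F(h)}$ therefore lets it cross a layer of width about $\sqrt{hF(h)}$. Condition \eqref{crit} says that the widths of successive layers have an infinite sum.

For the positive results we cross one layer at a time, using the two-ball inequality of \cite{DWZ} and its duality with impulse controls, as in \cite{PWX}. The chaining resembles Bang's argument for quasi-analytic functions \cite{Bang}, and the iteration in time is of Lebeau--Robbiano type \cite{LR}. For the negative results we compare two potentials which differ by one tiny pulse. The pulse moves part of a rapidly decaying solution to low frequencies, and the control arrives too late to remove it. A barrier argument turns this local fact into a global one.

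Section \ref{pre} collects the tools. Sections \ref{pos} and \ref{neg} prove the positive and the negative statements. The pulses are constructed in the Appendix.

\section{Preliminary lemmas}\label{pre}

Let $M\geq1$ bound the potentials under consideration, and let $S_a(t,t')$, $t\geq t'$, be the evolution operator of $\partial_t-\Delta+a$. The energy estimate and Duhamel's formula give
\begin{equation}\label{energy}
\begin{aligned}
\|S_a(t+h,t)\|&\leq e^{Mh},\\
\|S_a(t+h,t)-S_{a'}(t+h,t)\|&\leq he^{Mh}\|a-a'\|_{L^\infty(\R^N\times(t,t+h))}.
\end{aligned}
\end{equation}
The adjoint of $S_a$ is the solution operator of the equation with the time-reversed potential. Its solutions $\varphi$ satisfy $\int_h^{2h}\|\partial_t\varphi\|^2\dd t\leq Ch^{-1}\|\varphi(0)\|^2$ when $Mh\leq1$. Hence
\begin{equation}\label{shift}
\|S_a(t+2h,t+\tau)-S_a(t+2h,t)\|\leq C\sqrt{\tau/h},\qquad0\leq\tau\leq h\leq1/M .
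\end{equation}

We need two standard local facts. First, if $\partial_tw-\mu(t)\Delta w+aw=0$ in $B_{1/K}(x)\times(t-K^{-2},t]$, with $1/2\leq\mu\leq2$ and $|a|\leq K^2$, then
\begin{equation}\label{interior}
|w(x,t)|+K^{-1}|\nabla w(x,t)|\leq CK^{N/2}\sup_{t-K^{-2}<t'\leq t}\|w(t')\|_{L^2(B_{1/K}(x))}.
\end{equation}
Second, a solution of $\partial_ty-\Delta y+ay=0$ in $U\times I$, with $I$ an open interval and $a$ bounded, vanishes identically if it vanishes in $B_r\times I$ \cite{SS}.

The next inequality is a special case of \cite[Lemma 3.2]{DWZ}, in the numbering of the arXiv version; see also \cite{EFV}.

\begin{Lemma}\label{twoball}
There are $C>0$ and $\gamma\in(0,1)$, depending only on $N$, such that the following holds. Let $0<T\leq1$, $\|a\|_\infty\leq1$ and $\varphi(t)=S_a(t,0)\varphi_0$ with $\varphi_0\in L^2(\R^N)$. Then, for every $x\in\R^N$,
\[
\|\varphi(T)\|_{L^2(B_4(x))}^2\leq e^{C/T}\Big(\int_0^T\|\varphi(t)\|^2_{L^2(B_{24\sqrt N}(x))}\dd t\Big)^\gamma\|\varphi(T)\|_{L^2(B_1(x))}^{2(1-\gamma)} .
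\]
\end{Lemma}

Put $E_\varrho=\bigcup_iB_\varrho(x_i)$ and $r_*=\min\{r_1,M^{-1/2}\}$. Functions on $E_\varrho$ are extended by zero. The following lemma moves an impulse across one layer.

\begin{Lemma}\label{layer}
There are $c_0,\vartheta\in(0,1/2]$, depending only on $N$, with this property. Let $G\geq c_0^{-2}$, $0<h\leq r_*^2$, $\varrho\geq r_1$ and $\ell=\min\{r_*,c_0\sqrt{hG}\}$. If $\|a\|_\infty\leq M$ and $t\geq0$, there is a linear map $L:L^2(E_{\varrho+\ell})\to L^2(E_\varrho)$ such that
\[
\|Lg\|\leq e^{G/2}\|g\|,\qquad\|S_a(t+h,t)(Lg-g)\|\leq e^{-\vartheta G}\|g\| .
\]
\end{Lemma}

\begin{proof}
Let $\{p_i\}$ be a maximal $\ell$-separated subset of $E_{\varrho-\ell}$. The balls $B_\ell(p_i)$ lie in $E_\varrho$, the balls $B_{4\ell}(p_i)$ cover $E_{\varrho+\ell}$, and the balls $B_{24\sqrt N\ell}(p_i)$ have overlap at most $C$.

Write $S=S_a(t+h,t)$. Since $h\leq\ell^2\leq1/M$, Lemma \ref{twoball} applies to the time-reversed equation after the scaling $(x,t)\mapsto(\ell x,\ell^2t)$. Summing over $i$ and using H\"older's inequality and \eqref{energy}, we get, for all $\xi\in L^2(\R^N)$,
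\[
\|S^*\xi\|^2_{L^2(E_{\varrho+\ell})}\leq e^{C_1\ell^2/h}\|\xi\|^{2\gamma}\|S^*\xi\|_{L^2(E_\varrho)}^{2(1-\gamma)},\qquad C_1=C_1(N).
\]
Let $\vartheta=\min\{1/2,(1-\gamma)/(8\gamma)\}$, and choose $c_0$ with $C_1c_0^2\leq\vartheta$. Young's inequality gives $X^\gamma Y^{1-\gamma}\leq e^{-4\vartheta G}X+e^{G/2}Y$ for $X,Y\geq0$. Therefore
\[
\|S^*\xi\|^2_{L^2(E_{\varrho+\ell})}\leq e^G\|S^*\xi\|^2_{L^2(E_\varrho)}+e^{-2\vartheta G}\|\xi\|^2 .
\]
By Douglas' factorization lemma \cite{Douglas}, there are linear contractions $V_1,V_2$ with $S\chi_{E_{\varrho+\ell}}=e^{G/2}S\chi_{E_\varrho}V_1+e^{-\vartheta G}V_2$. Take $L=e^{G/2}\chi_{E_\varrho}V_1$.
\end{proof}

We now describe the potentials used for the negative results. A \emph{weight} is a function $f$ on $[2^{n_0},\infty)$, with $n_0$ a positive integer, such that
\[
f\text{ is nondecreasing},\qquad f(k)/k^2\text{ is nonincreasing},\qquad\sqrt k\leq f(k)\leq k .
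\]
For $n\geq n_0$ put $\theta_n=4^{-n}f(2^n)$. Suppose that we are given real functions $\psi_n\in C_c^\infty(\R)$ and a constant $A$ with
\begin{equation}\label{pulse}
\begin{gathered}
\operatorname{supp}\psi_n\subset[-\theta_n,\theta_n],\qquad\|\psi_n\|_\infty\leq Ae^{-f(2^n)},\\
\varepsilon_n:=\int\psi_n\dd\tau\geq e^{-3f(2^n)},\qquad\int|\psi_n(\tau)|e^{n4^n|\tau|}\dd\tau\leq A\varepsilon_n .
\end{gathered}
\end{equation}
Define the finite sets
\[
\Xi_n=\Big\{\frac{2^nm}{8\sqrt N}:\ m\in\mathbb Z^N,\ m_1\text{ odd and positive},\ |m|\leq100\sqrt N\Big\},
\]
and let $\Gamma_n$ consist of the functions $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ with $\xi\in\Xi_n$.

A \emph{pulse} is a triple $\iota=(n,i,g)$ with $n\geq n_0$, $i\in\mathbb N$ and $g\in\Gamma_n$, whose \emph{onset} $i8^{-n}-\theta_n$ is nonnegative. Let $\mathcal I$ be the set of pulses. The associated \emph{pulse family} consists of the functions
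\[
b^\zeta(x,t)=\sum_{\iota=(n,i,g)\in\mathcal I}\zeta_\iota\,\psi_n(t-i8^{-n})\,g(x),\qquad\zeta\in\{0,1\}^{\mathcal I}.
\]
For each $n$, at most $C4^n$ terms are nonzero at a given time. Thus
\begin{equation}\label{size}
\|b^\zeta\|_\infty\leq CA\sum_{n\geq n_0}4^ne^{-f(2^n)},
\end{equation}
which is as small as we wish if $n_0$ is increased.

\begin{Lemma}\label{exist}
\begin{description}
\item[(i)] Every weight with $n_0$ larger than an absolute constant has a pulse family, with an absolute constant $A$.
\item[(ii)] If \eqref{crit} fails, there is a smooth $F$-predictable pulse family whose weight satisfies $\int^\infty f(k)k^{-2}\dd k<\infty$. If $F(h)\leq\lambda/(h\log^2h)$ for small $h$, there is one with $f(k)\leq3\sqrt\lambda\,k/\log k$.
\item[(iii)] Let $s>2$, $\varsigma>1$ and $M_0,R>0$. There is a pulse family with weight $f(k)=k^\alpha$, $\alpha<1$, such that $\|\partial_t^j\partial_x^\beta b^\zeta\|_\infty\leq M_0R^jj!^s|\beta|!^\varsigma$ for all $j,\beta,\zeta$.
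\end{description}
In \textup{(ii)} and \textup{(iii)}, $n_0$ can be taken arbitrarily large.
\end{Lemma}

The proof is given in the Appendix.

\section{Proofs of the positive statements}\label{pos}

Let $\A$ be a family bounded by $M\geq1$, and put $Q=1+1/\vartheta$. All our controls are built by repeating the following step.

\begin{Lemma}\label{step}
There is $G_*=G_*(N)$ with this property. Let $G_1,\dots,G_J$ and $h_1\geq\dots\geq h_J>0$ satisfy
\begin{equation}\label{layers}
G_1\geq G_*,\quad G_{j+1}\geq QG_j,\quad h_1\leq r_*^2,\quad\sum_{j=1}^J\min\{r_*,c_0\sqrt{h_jG_j}\}\geq r_2 .
\end{equation}
Let $t>0$. Assume that members of $\A$ which agree before $t$ differ by at most $e^{-G_j}$ on $\R^N\times(t,t+h_j)$, for each $j$. Then there is a control on $I=(t,t+2h_1)$, which is linear in $y(t)$ and depends on $a\in\A$ only through its values before $t$, such that
\[
\|y(t+2h_1)\|\leq e^{-\vartheta G_1/4}\|y(t)\|,\qquad
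\sup_I\|y\|+h_1^{1/2}\|u\|_{L^2(\R^N\times I)}\leq e^{3G_J}\|y(t)\| .
\]
\end{Lemma}

\begin{proof}
In each class of potentials that agree before $t$, fix one representative. Let $\hat a$ be the representative of the class of $a$. Let $\ell_j$ be the $j$th term of the sum in \eqref{layers}, and put $\varrho_J=r_1$ and $\varrho_{j-1}=\varrho_j+\ell_j$. Then $E_{\varrho_J}\subset\omega$ and $E_{\varrho_0}=\R^N$.

Let $L_j:L^2(E_{\varrho_{j-1}})\to L^2(E_{\varrho_j})$ be the map of Lemma \ref{layer} for $\hat a$, $G_j$ and $h_j$. Set $g_0=-y(t)$ and $g_j=L_jg_{j-1}$. We may normalize $\|y(t)\|=1$. Since $\sum_{i<j}G_i\leq\vartheta G_j$,
\[
\|g_{j-1}\|\leq e^{\vartheta G_j/2},\qquad\|g_j\|\leq e^{3G_j/4}.
\]
By \eqref{energy}, replacing $\hat a$ by $a$ changes the evolution operator over $(t,t+h_j)$ by at most $3e^{-G_j}$. Hence
\[
\|S_a(t+h_j,t)(g_j-g_{j-1})\|\leq e^{-\vartheta G_j/2}+6e^{-G_j/4}\leq7e^{-\vartheta G_j/2}.
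\]
We propagate these errors to time $t+2h_1$ and add them. For $G_*$ large this gives
\[
\|S_a(t+2h_1,t)(y(t)+g_J)\|\leq7e^2\sum_je^{-\vartheta G_j/2}\leq\tfrac12e^{-\vartheta G_1/4}.
\]

Now put $\tau=h_1e^{-3G_J}$. Take $u=g_J/\tau$ on $(t,t+\tau)$ and $u=0$ on the rest of $I$. By \eqref{shift}, the effect of $u$ at time $t+2h_1$ differs from $S_a(t+2h_1,t)g_J$ by at most $Ce^{-3G_J/4}\leq\frac12e^{-\vartheta G_1/4}$. This proves the first estimate. The second follows from \eqref{energy} and $\|g_J\|\leq e^{3G_J/4}$.
\end{proof}

Suppose that the hypotheses of the lemma hold for all $t>0$ with the same parameters. We can then wait for a unit of time with $u=0$ and repeat the step forever. This is a causal strategy, and it stabilizes $\A$ at the rate
\begin{equation}\label{rate}
\Lambda=\vartheta G_1/(8h_1).
\end{equation}

\medskip\noindent\textbf{Proof of the first part of Theorem \ref{T1}.}
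By \eqref{crit}, $F$ is unbounded. For $n\geq0$ let $h_n^*=\sup\{h:F(h)\geq Q^n\}>0$. Then $\sqrt{F(h)}\leq\sum_nQ^{(n+1)/2}\chi_{\{h\leq h_n^*\}}$, so \eqref{crit} gives $\sum_n\sqrt{Q^nh_n^*}=\infty$.

The numbers $\bar h_n=\min\{h_n^*/2,Q^{-n}\}$ are nonincreasing, and they satisfy $F(\bar h_n)\geq Q^n$ and $\sum_n\sqrt{Q^n\bar h_n}=\infty$. So for every large $n$, Lemma \ref{step} applies with $G_j=Q^{n+j}$, $h_j=\bar h_{n+j}$ and $J$ large enough. The rate \eqref{rate} tends to infinity with $n$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{T2}(i).}
Put $\lambda_2=(6r_2\log Q/c_0)^2$. For a large integer $i$, let $G_1,\dots,G_J$ be the numbers $Q^{j-1}i$ that do not exceed $i^{3/2}$, and let
\[
h_j=\frac{\lambda_2}{4G_j\log^2G_j}.
\]
Then $|\log h_j|\leq2\log G_j$, so $F(h_j)\geq G_j$. Also $J\geq\log i/(2\log Q)$ and
\[
r_*\geq c_0\sqrt{h_jG_j}\geq\frac{c_0\sqrt{\lambda_2}}{3\log i}.
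\]
Thus \eqref{layers} holds. This step lasts $\lambda_2/(2i\log^2i)$, which is summable in $i$.

Choose $i_0$ so large that the steps $i\geq i_0$ have total length less than $T$. Perform them consecutively so that they end at $T$, with $u=0$ at all other times. Up to a factor independent of $i$, $a$ and $y_0$, the norms of $y$ and $u$ during step $i$ are at most
\[
i\exp\big(3i^{3/2}-\vartheta i(i-1)/8\big)\|y_0\| .
\]
This is summable, so $u\in L^2$ and $y(T)=0$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{T3} for $s\leq2$.}
If $a,a'\in\mathcal G_s(M,R)$ agree before $t>0$, all their time derivatives coincide at $t$. By Taylor's formula, $|a-a'|\leq2M(Rh)^jj!\leq2M(Rhj)^j$ on $(t,t+h)$ for every $j$. For small $h$, the choice $j=\lfloor1/(eRh)\rfloor$ shows that the family is $F$-predictable with $F(h)=\max\{1,1/(3Rh)\}$. Theorem \ref{T2}(i) applies.\qed

\medskip\noindent\textbf{Proof of the lower bound in Theorem \ref{T4}.}
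Take $M=\|a_0\|_\infty+1$ and $J=\lceil r_2/r_*\rceil$, and put
\[
G_j=Q^{j-J}\log\frac1{2\varepsilon},\qquad h_j=\frac{r_*^2}{c_0^2G_j}.
\]
Any two members of the family differ by at most $2\varepsilon\leq e^{-G_j}$. For small $\varepsilon$, Lemma \ref{step} applies, and \eqref{rate} is a constant multiple of $\log^2(2\varepsilon)$.\qed

\section{Proofs of the negative statements}\label{neg}

Fix $a_0\in L^\infty$ and a pulse family with weight $f$. Put $a^\zeta=a_0+b^\zeta$, and let $M\geq1$ bound these potentials. A \emph{causal system} is a collection of real functions $y^\zeta\in C([0,\infty);L^2(U))$, $\zeta\in\{0,1\}^{\mathcal I}$, such that
\[
\partial_ty^\zeta-\Delta y^\zeta+a^\zeta y^\zeta=0\quad\text{in }U\times(0,\infty),
\]
and such that $y^\zeta=y^{\zeta'}$ on $[0,t]$ whenever $\zeta$ and $\zeta'$ coincide on all pulses with onset less than $t$. Every causal strategy gives a causal system, namely the restrictions of the $y[a^\zeta]$ to $U$.

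To \emph{switch} a pulse $\iota$ means to replace $\zeta_\iota$ by $1-\zeta_\iota$. Throughout this section, $\delta=10^{-8}$.

The first lemma is the heart of the proof. It says that a solution cannot come close to an exponential bound of high frequency if the bound survives the switching of any single pulse.

\begin{Lemma}\label{loc}
There is $K_*=K_*(N,M,A)$ with this property. Let $K\geq\max\{K_*,2^{n_0}\}$, and suppose that $\nu:=f(K)\leq\delta K$. Put $\sigma=10\nu/K^2$, let $\eta\in\R^N$ with $|\eta|\leq K$, and assume that
\[
\mathcal C:=B_{100K\sigma}(x_0)\times[t_0-2\sigma,t_0+2\sigma]\subset U\times(0,\infty).
\]
Fix $\zeta$. Suppose that a causal system satisfies
\begin{equation}\label{hyp}
|y^{\zeta'}(x,t)|\leq\exp\big(\eta\cdot(x-x_0)+(|\eta|^2-K^2)(t-t_0)\big)\quad\text{in }\mathcal C
\end{equation}
for $\zeta'=\zeta$, and for every $\zeta'$ obtained from $\zeta$ by switching one pulse with onset in $[t_0-\sigma,t_0+\sigma]$. Then $|y^\zeta(x_0,t_0)|\leq e^{-\nu}$.
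\end{Lemma}

\begin{proof}
We measure $x$ from $x_0$ and $t$ from $t_0$. Let $2^n\leq K<2^{n+1}$. The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, at a rate depending only on $N,M,A$. Note that
\[
\nu\geq\sqrt K,\quad K^2\sigma=10\nu,\quad K\sigma\leq1,\quad M\sigma=o(1),\quad\theta_n\leq4\nu/K^2 .
\]

\textbf{Step 1. Localization.} For $|t|\leq2\sigma$ let $\rho(t)=1-t/(8\sigma)\in[3/4,5/4]$. For any function $q(x,t)$ write $\tilde q(X,t)=q(\rho X-2t\eta,t)$. Define
\[
w(X,t)=\rho^{N/2}\exp\Big(-\frac{\rho|X|^2}{32\sigma}-\rho\,\eta\cdot X+|\eta|^2t\Big)\,\tilde y^\zeta(X,t).
\]
This is a Galilean transformation followed by an Appell transformation. Direct differentiation gives $\partial_tw-\rho^{-2}\Delta w+\tilde a^\zeta w=0$. With $L=16K\sigma$, the bound \eqref{hyp} yields
\[
|w(X,t)|\leq C\exp\Big(-\frac{3|X|^2}{128\sigma}-K^2t\Big),\qquad|X|\leq4L,\ |t|\leq2\sigma .
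\]
In particular $|w|\leq Ce^{-40\nu}$ for $L\leq|X|\leq4L$.

Let $\chi\in C_c^\infty(B_{3L})$ be a standard cutoff equal to $1$ on $B_{2L}$, and put $v=\chi w$. We use \eqref{interior} to bound $\nabla w$ on the support of $\nabla\chi$. For $|t|\leq\sigma$ and $K$ large, we obtain
\begin{equation}\label{veq}
\partial_tv-\rho^{-2}\Delta v+\tilde a^\zeta v=\mathcal R,\qquad\|v(t)\|\leq Ce^{-K^2t},\qquad\|\mathcal R(t)\|\leq e^{-30\nu}.
\end{equation}
The same construction applies to each $\zeta'$ in \eqref{hyp}.

We shall prove that
\begin{equation}\label{claim}
\max_{|t|\leq\sigma}e^{-2K^2|t|}\|v(t)\|\leq e^{-2\nu}.
\end{equation}
By \eqref{interior}, this gives $|y^\zeta(0,0)|=|w(0,0)|\leq CK^{N/2}e^{-2\nu}\leq e^{-\nu}$, as required.

\textbf{Step 2. Choice of a time.} Suppose that \eqref{claim} fails, and let the maximum be attained at $t_*$. Put $V=\|v(t_*)\|$ and $d(t)=K^2|t-t_*|$. By \eqref{veq} and maximality,
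\begin{equation}\label{max}
V>e^{-2\nu},\qquad|t_*|\leq3\nu/K^2,\qquad\|v(t)\|\leq Ve^{2d(t)}\quad(|t|\leq\sigma).
\end{equation}
Let $H(t,t')=\exp\big((\int_{t'}^t\rho^{-2})\Delta\big)$, and recall that $1/2\leq\rho^{-2}\leq2$. With $t'=t_*-2K^{-2}$, Duhamel's formula and \eqref{max} give
\[
\|v(t)-H(t,t')v(t')\|=o(1)V\quad\text{for }d(t)\leq1,\qquad\|v(t')\|\leq e^4V .
\]
This has two consequences. First, the part of $v(t_*)$ with frequencies $|\xi|>4K$ has norm at most $(e^{-12}+o(1))V\leq V/2$. Second, since $\|H(t,t')-H(t_*,t')\|\leq Cd(t)$ for $d(t)\leq1$,
\begin{equation}\label{cont}
\|v(t)-v(t_*)\|\leq C(e^{2d(t)}-1)V+o(1)V .
\end{equation}
For $d(t)>1$ this follows from \eqref{max}, so it holds for all $|t|\leq\sigma$.

\textbf{Step 3. Choice of a pulse.} Let $\Pi$ be the Fourier projection onto $\{|\xi|\leq K/4\}$. The balls of radius $K/4$ centered at the points of $\pm\rho(t_*)\Xi_n$ cover $B_{4K}$, and there are at most $C$ of them. By Step 2, one of them carries a part of $v(t_*)$ of norm at least $cV$. Multiplication by the corresponding exponential moves this part to $\{|\xi|\leq K/4\}$. Splitting the exponential into a cosine and a sine, we find $g\in\Gamma_n$ with $\|\Pi(\tilde g(t_*)v(t_*))\|\geq cV$. So there is a real function $z_*=\Pi z_*$ with
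\begin{equation}\label{low}
\|z_*\|=1,\qquad\langle\tilde g(t_*)v(t_*),z_*\rangle\geq cV .
\end{equation}
We also note that $|\tilde g|\leq1$, and $|\partial_t\tilde g|\leq CK^2$ on $B_{3L}$.

Choose a pulse $\iota=(n,i,g)$ whose center $t_\iota=i8^{-n}-t_0$ is within $8^{-n}$ of $t_*$. Its support in time lies in $\{|t|\leq8\nu/K^2\}\subset(-\sigma,\sigma)$. Let $\zeta'$ be obtained by switching $\iota$, and let $v'$ and $\mathcal R'$ be the corresponding functions from Step 1. The difference $D=v'-v$ satisfies
\begin{equation}\label{Deq}
\partial_tD-\rho^{-2}\Delta D+\tilde a^{\zeta'}D=\pm\psi_n(t-t_\iota)\tilde gv+\mathcal R'-\mathcal R,\qquad D(-\sigma)=0 .
\end{equation}
The initial condition is the only place where causality is used in this lemma.

\textbf{Step 4. A slowly growing adjoint solution.} Write $q=\tilde a^{\zeta'}$. We construct a solution of $-\partial_tz-\rho^{-2}\Delta z+qz=0$ by the Lyapunov--Perron method. On $[t_*,\sigma]$ we solve
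\begin{align*}
z(t)=H(t,t_*)^{-1}z_*&+\int_{t_*}^tH(t,\tau)^{-1}\Pi(qz)(\tau)\dd\tau\\
&-\int_t^\sigma H(\tau,t)(1-\Pi)(qz)(\tau)\dd\tau .
\end{align*}
Let $W(t)=\exp\big(\frac{K^2}{16}\int_{t_*}^t\rho^{-2}\big)$, so that $W(t)\leq e^{d(t)/8}$. Both $H(t,\tau)^{-1}\Pi$, for $\tau\leq t$, and $H(\tau,t)(1-\Pi)$, for $\tau\geq t$, have norm at most $W(t)/W(\tau)$. Hence the integral terms define an operator of norm at most $2M\sigma=o(1)$ for the norm $\sup_t\|z(t)\|/W(t)$. So there is a solution, and
\[
\|z(t)-H(t,t_*)^{-1}z_*\|\leq o(1)W(t).
\]

We continue $z$ to $[-\sigma,t_*]$ by solving the adjoint equation in its well-posed direction. There $\|z(t)-H(t_*,t)z_*\|=o(1)$, by Duhamel's formula. Since $z_*=\Pi z_*$, we conclude that for all $|t|\leq\sigma$,
\begin{equation}\label{z}
\|z(t)\|\leq2e^{d(t)/8},\qquad\|z(t)-z_*\|\leq e^{d(t)}-1+o(1)e^{d(t)} .
\end{equation}

\textbf{Step 5. The contradiction.} Put $I(t)=\langle\tilde g(t)v(t),z(t)\rangle$. Pairing \eqref{Deq} with $z$ gives
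\[
\langle D(\sigma),z(\sigma)\rangle=\pm\int\psi_n(t-t_\iota)I(t)\dd t+\int_{-\sigma}^\sigma\langle\mathcal R'-\mathcal R,z\rangle\dd t .
\]
By \eqref{veq} and \eqref{z}, $\|D(\sigma)\|\leq Ce^{-10\nu}$ and $\|z(t)\|\leq2e^{5\nu/2}$. Therefore
\begin{equation}\label{upper}
\Big|\int\psi_n(t-t_\iota)I(t)\dd t\Big|\leq Ce^{-7\nu}.
\end{equation}
On the other hand, \eqref{cont}, \eqref{z} and the bounds on $\tilde g$ show that
\[
|I(t)-\langle\tilde g(t_*)v(t_*),z_*\rangle|\leq C(e^{3d(t)}-1)V+o(1)e^{3d(t)}V .
\]
Here $d(t)\leq4^{n+1}|t-t_\iota|+2^{2-n}$. For $p\geq0$ and $n\geq12$, convexity gives $e^{12p}-1\leq(12/n)e^{np}$. So, by \eqref{pulse}, the integral of the last error against $|\psi_n(t-t_\iota)|$ is $o(1)\varepsilon_nV$. Together with \eqref{low} and \eqref{max}, this yields
\[
\int\psi_n(t-t_\iota)I(t)\dd t\geq c\,\varepsilon_nV\geq ce^{-5\nu}.
\]
For large $K$ this contradicts \eqref{upper}, and \eqref{claim} follows.
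\end{proof}

Next we apply the lemma under a barrier whose slope grows from $k_0$ to $k_1$.

\begin{Lemma}\label{barrier}
Let $k_1\geq k_0\geq\max\{K_*,2^{n_0}\}$, and assume that
\begin{equation}\label{thin}
f(k)\leq\delta rk\quad\text{for }k\geq k_0,\qquad\int_{k_0}^{k_1}\frac{f(k)}{k^2}\dd k\leq\delta r .
\end{equation}
Let $t_1\geq0$, and let $Z\subset\{0,1\}^{\mathcal I}$ be invariant under switching any pulse with onset at least $t_1$. Suppose that a causal system satisfies
\[
\mathcal S:=\sup\{e^{k_0^2(t-t_1)}|y^\zeta(x,t)|:\ \zeta\in Z,\ x\in B_{4r},\ t>t_1\}<\infty .
\]
Then, for $\zeta\in Z$, $x\in B_r$ and $t>t_1$,
\begin{equation}\label{small}
|y^\zeta(x,t)|\leq\mathcal S\exp\Big(\frac1{t-t_1}-(k_1-k_0)r\Big).
\end{equation}
\end{Lemma}

\begin{proof}
We measure time from $t_1$. Define a Lipschitz function $p$ on $[0,\infty)$ as follows. On $[0,r]$, let $p(\varrho)=k_0\varrho/r$. After that, let $p$ solve $p'=\delta p^2/f(p)$ until it reaches $k_1$, and then stay equal to $k_1$. By \eqref{thin}, $p=k_1$ on $[2r,\infty)$. Put
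\begin{gather*}
\Phi(x,t)=\int_0^{|x|}p(\varrho)\dd\varrho-k_0^2t+\frac1t,\\
\mathcal M=\sup\{e^{-\Phi}|y^\zeta|:\ \zeta\in Z,\ x\in B_{4r},\ t>0\}.
\end{gather*}
Then $\mathcal M\leq\mathcal S<\infty$, and $e^{-\Phi}|y^\zeta|\leq e^{-k_1r}\mathcal S$ for $3r\leq|x|\leq4r$.

Now fix $x_0\in B_{3r}$ and $t_0>0$. Put $\eta=\nabla\Phi(x_0,t_0)$, and define $K>0$ by
\[
K^2=|\eta|^2-\partial_t\Phi(x_0,t_0)=p(|x_0|)^2+k_0^2+t_0^{-2}.
\]
Let $\nu$, $\sigma$ and $\mathcal C$ be as in Lemma \ref{loc}. The radius of $\mathcal C$ is $1000\nu/K\leq r$, and $2\sigma\leq20\delta/K\leq t_0/2$. So $\mathcal C\subset B_{4r}\times(0,\infty)$.

We check that $\Phi$ is almost affine on $\mathcal C$. The eigenvalues of $\nabla_x^2\Phi$ are among $p'(|x|)$ and $p(|x|)/|x|$. By \eqref{thin}, they lie between $0$ and $\delta k^2/f(k)$, where $k=\max\{p,k_0\}$. Wherever $p\leq2K$, they are therefore at most $4\delta K^2/\nu$. Over the distance $1000\nu/K$, this allows $p$ to increase by at most $4000\delta K<K$. Hence $p\leq2K$ throughout $\mathcal C$.

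The Taylor remainder of $\Phi$ in $x$ is thus at most $2\cdot10^6\delta\nu$. The remainder in $t$ is at most $(2\sigma)^2(t_0/2)^{-3}\leq3200\delta\nu$. It follows that
\[
\big|\Phi-\Phi(x_0,t_0)-\eta\cdot(x-x_0)-(|\eta|^2-K^2)(t-t_0)\big|\leq\nu/4\quad\text{in }\mathcal C .
\]

If $\mathcal M=0$ there is nothing to prove. Otherwise we apply Lemma \ref{loc} to the system divided by $\mathcal Me^{\Phi(x_0,t_0)+\nu/4}$. It gives, for every $\zeta\in Z$,
\[
e^{-\Phi(x_0,t_0)}|y^\zeta(x_0,t_0)|\leq e^{-3\nu/4}\mathcal M\leq\mathcal M/2 .
\]
So $\mathcal M\leq\max\{\mathcal M/2,\,e^{-k_1r}\mathcal S\}$, that is, $\mathcal M\leq e^{-k_1r}\mathcal S$. Since $\Phi\leq k_0r+1/t$ on $B_r$, we obtain \eqref{small}.
\end{proof}

A strategy need not be bounded over the family. The last lemma removes this assumption and produces a single bad potential.

\begin{Lemma}\label{adversary}
Let a causal system have an initial value that is nonzero in $L^2(U)$.
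\begin{description}
\item[(i)] If $k_0\geq\max\{K_*,2^{n_0}\}$ and $\int_{k_0}^\infty f(k)k^{-2}\dd k\leq\delta r$, there is $\zeta$ with
\[
\sup_{t>0}e^{k_0^2t}\|y^\zeta(t)\|_{L^2(U)}=\infty .
\]
\item[(ii)] If $f(k)\leq\delta rk/(2\log k)$ for large $k$, then for every $T>0$ there is $\zeta$ with $y^\zeta(T)\neq0$ in $L^2(U)$.
\end{description}
\end{Lemma}

\begin{proof}
In case (i) put $\Lambda=k_0^2$. In case (ii) put $\Lambda=0$, suppose that $y^\zeta(T)=0$ for all $\zeta$, and redefine $y^\zeta=0$ for $t>T$. This is again a causal system.

Suppose that $y^\zeta(\bar t)\neq0$ for some $\zeta$ and $\bar t\geq0$. Let $Z$ be the set of all $\zeta'$ that coincide with $\zeta$ on the pulses with onset less than $\bar t$. We claim that
\begin{equation}\label{unb}
\sup\{e^{\Lambda t}\|y^{\zeta'}(t)\|_{L^2(U)}:\ \zeta'\in Z,\ t>\bar t\}=\infty .
\end{equation}
Assume the contrary, and fix $t_1>\bar t$. By \eqref{interior}, $e^{\Lambda t}|y^{\zeta'}|$ is bounded on $B_{4r}\times(t_1,\infty)$, uniformly for $\zeta'\in Z$.

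In case (i), \eqref{thin} holds for every $k_1$, because $f(k)/k\leq\int_k^\infty f(\kappa)\kappa^{-2}\dd\kappa$. We let $k_1\to\infty$ in \eqref{small}. In case (ii), \eqref{thin} holds with $k_1=k_0^3$ for all large $k_0$, and $\mathcal S$ is at most a fixed multiple of $e^{k_0^2T}$. We let $k_0\to\infty$ in \eqref{small}.

In both cases $y^\zeta=0$ in $B_r\times(t_1,\infty)$, and hence in $U\times(t_1,\infty)$ by unique continuation. Letting $t_1\downarrow\bar t$ gives $y^\zeta(\bar t)=0$. This contradiction proves \eqref{unb}.

Starting from $\tau_0=0$ and $\zeta^0=0$, we apply \eqref{unb} repeatedly. We obtain times $\tau_{j+1}>\tau_j$ and sequences $\zeta^{j+1}$, equal to $\zeta^j$ on the pulses with onset less than $\tau_j$, such that
\[
e^{\Lambda\tau_j}\|y^{\zeta^j}(\tau_j)\|_{L^2(U)}\geq j .
\]
Choose $\zeta$ which, for every $j$, coincides with $\zeta^j$ on the pulses with onset less than $\tau_j$. By causality, $y^\zeta(\tau_j)=y^{\zeta^j}(\tau_j)$ for all $j$. This proves (i). In case (ii) it contradicts the continuity of $y^\zeta$ on $[0,T]$.
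\end{proof}

We can now finish the proofs of the four theorems.

\medskip\noindent\textbf{Proof of the second part of Theorem \ref{T1}.}
Take the first pulse family of Lemma \ref{exist}(ii), with $n_0$ so large that $\|b^\zeta\|_\infty\leq1$. Let $a_0=0$ and $M=1$, and choose $k_0$ as in Lemma \ref{adversary}(i). The family $\A=\{b^\zeta-k_0^2\}$ is smooth and $F$-predictable. For any causal strategy on $\A$, the functions $e^{-k_0^2t}y[b^\zeta-k_0^2]$ form a causal system for the potentials $b^\zeta$. By Lemma \ref{adversary}(i), one of the solutions $y[b^\zeta-k_0^2]$ is unbounded in $L^2(U)$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{T2}(ii).}
Put $\lambda_1=(\delta r/6)^2$. The second pulse family of Lemma \ref{exist}(ii), with $\lambda=\lambda_1$, satisfies the hypothesis of Lemma \ref{adversary}(ii). By \eqref{size} it can be made arbitrarily small. So $\{a_0+b^\zeta\}$ is the required family.\qed

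\medskip\noindent\textbf{Proof of Theorem \ref{T3} for $s>2$.}
The weight in Lemma \ref{exist}(iii) satisfies the hypotheses of both parts of Lemma \ref{adversary}, for $k_0$ large. With $M_0=M$, the pulse family lies in $\mathcal G_s(M,R)$, so part (ii) excludes causal null controllability. With $M_0=1$, the family $\{b^\zeta-k_0^2\}$ lies in $\mathcal G_s(M,R)$ as soon as $M\geq k_0^2+1$. It is not causally stabilizable, by the argument used for Theorem \ref{T1}.\qed

\medskip\noindent\textbf{Proof of the upper bound in Theorem \ref{T4}.}
Let $f(k)=\log(1/\varepsilon)+\sqrt k$, and let $k_0=2^{n_0}$ be the least power of two above $4\log(1/\varepsilon)/(\delta r)$. For small $\varepsilon$, $f$ is a weight on $[k_0,\infty)$ and $\int_{k_0}^\infty f(k)k^{-2}\dd k\leq\delta r$.

By \eqref{size}, the pulse family of Lemma \ref{exist}(i) satisfies $\|b^\zeta\|_\infty\leq\varepsilon$. With $M=\|a_0\|_\infty+1$, the constant $K_*$ is independent of $\varepsilon$, so $k_0\geq K_*$ for small $\varepsilon$. Lemma \ref{adversary}(i) gives $\Lambda^*(\varepsilon)\leq k_0^2\leq Cr^{-2}\log^2\varepsilon$.\qed

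\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{exist}.}
(i) Fix a nonnegative $\phi\in C_c^\infty(-1,1)$ with integral $1$, and put
\[
\psi_n^0(\tau)=e^{-2f(2^n)}\phi(8^n\tau).
\]
Since $f(2^n)\geq2^{n/2}$, for large $n$ we have $8^{-n}\leq\theta_n/2$ and $\int\psi_n^0=8^{-n}e^{-2f(2^n)}\geq e^{-3f(2^n)}$. The other conditions in \eqref{pulse} are immediate.

\medskip
(ii) For large $k$ let
\[
h(k)=\inf\{h\in(0,1]:F(h)\leq k^2h\},\qquad f(k)=2k^2h(k)+\sqrt k .
\]
Since $F$ is nonincreasing, $h(k)$ decreases to zero and $k^2h(k)$ is nondecreasing. Moreover $f(k)/(2k^2)>h(k)$, so
\begin{equation}\label{Ff}
F(\theta_n/2)\leq f(2^n).
\end{equation}

If $h<h(k)$, then $k<\sqrt{F(h)/h}$. By Fubini's theorem, $\int^\infty h(k)\dd k\leq\int_0^1\sqrt{F(h)/h}\dd h$. So $\int^\infty f(k)k^{-2}\dd k<\infty$ when \eqref{crit} fails. If instead $F(h)\leq\lambda/(h\log^2h)$ for small $h$, direct substitution gives $h(k)\leq\sqrt\lambda/(k\log k)$, and so $f(k)\leq3\sqrt\lambda\,k/\log k$ for large $k$. In both cases $f(k)=o(k)$, so $f$ is a weight for large $n_0$.

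We add to $\psi_n^0$ a precursor which announces the pulse at its onset. Let $p_n\in C_c^\infty(\R)$ be positive on $(-\theta_n,0)$, zero elsewhere, and so small that
\begin{gather*}
p_n(-\theta_n+h)\leq e^{-f(2^n)-F(h)}\quad(0<h\leq1),\\
\|p_n\|_{C^n}\leq e^{-f(2^n)},\qquad\int p_n(\tau)e^{n4^n|\tau|}\dd\tau\leq\int\psi_n^0\dd\tau .
\end{gather*}
A sum of bump functions with sufficiently small coefficients has these properties. Then $\psi_n=\psi_n^0+p_n$ satisfies \eqref{pulse}. The series for $b^\zeta$ converges with all its derivatives, because $f(2^n)\geq2^{n/2}$. Since $\psi_n^0(-\theta_n+h)=0$ for $h\leq\theta_n/2$, \eqref{Ff} gives
\begin{equation}\label{age}
0\leq\psi_n(-\theta_n+h)\leq Ce^{-f(2^n)}e^{-F(h)},\qquad0<h\leq1 .
\end{equation}

Suppose that $b^\zeta$ and $b^{\zeta'}$ agree before $t$. The sets $\pm\Xi_n$ are pairwise disjoint. By the uniqueness of Fourier coefficients, for each $n$ and $g$,
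\[
\sum_i(\zeta_{n,i,g}-\zeta'_{n,i,g})\,\psi_n(\cdot-i8^{-n})=0\quad\text{on }(0,t).
\]
The first nonzero term of this sum cannot be cancelled just after its onset, where $\psi_n>0$. So its onset is at least $t$. Thus $\zeta$ and $\zeta'$ differ only on pulses with onset at least $t$. By \eqref{age} and the monotonicity of $F$, for large $n_0$,
\[
|b^\zeta-b^{\zeta'}|\leq Ce^{-F(h)}\sum_{n\geq n_0}4^ne^{-f(2^n)}\leq e^{-F(h)}\quad\text{on }\R^N\times(t,t+h).
\]

\medskip
(iii) Here constants may depend on $s,\varsigma,R$. Since $s>2$, we can choose $\alpha\in(1/2,1)$, and then a positive integer $q$, such that
\begin{equation}\label{alpha}
\alpha>\max\Big\{\frac1\varsigma,\ \frac{2(2-\alpha)}s,\ \frac2{s-1/(2q)}\Big\}.
\end{equation}
Let $\kappa(\tau)=(2\pi)^{-1}\int_\R e^{i\tau\xi-\xi^{2q}}\dd\xi$. This function is real and has integral $1$. Differentiation under the integral gives $|\kappa^{(j)}|\leq C^{j+1}j!^{1/(2q)}$. Moving the contour to $\operatorname{Im}\xi=\pm2$ gives $|\kappa(\tau)|\leq Ce^{-2|\tau|}$.

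Let $\chi$ be a cutoff of Gevrey order $s/2>1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. With $f(k)=k^\alpha$ and $\mu_n=n4^n$, put
\[
\psi_n(\tau)=e^{-2f(2^n)}\kappa(\mu_n\tau)\chi(\tau/\theta_n).
\]
As $\mu_n\theta_n\to\infty$, we have $\varepsilon_n=(1+o(1))\mu_n^{-1}e^{-2f(2^n)}$. So \eqref{pulse} holds for large $n$.

The inequality $X^j\leq j!^p\exp(pX^{1/p})$, valid for $X,p>0$, gives
\begin{align*}
|\partial_\tau^j[\kappa(\mu_n\tau)]|&\leq C(R/2)^jj!^s\exp\big(C\mu_n^{1/(s-1/(2q))}\big),\\
|\partial_\tau^j[\chi(\tau/\theta_n)]|&\leq C(R/2)^jj!^s\exp\big(C\theta_n^{-2/s}\big),\\
|\partial_x^\beta g|&\leq|\beta|!^\varsigma\exp\big(C2^{n/\varsigma}\big)\qquad(g\in\Gamma_n).
\end{align*}
By \eqref{alpha}, the arguments of the three exponentials are $o(2^{n\alpha})$. Leibniz' rule therefore yields, for large $n_0$,
\[
\|\partial_t^j\partial_x^\beta b^\zeta\|_\infty\leq CR^jj!^s|\beta|!^\varsigma\sum_{n\geq n_0}4^ne^{-2^{n\alpha}}\leq M_0R^jj!^s|\beta|!^\varsigma .\qquad\qed
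\]

\end{document}
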